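\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\numberwithin{equation}{section}

\begin{document}

\title[Indecomposable integrally closed modules]{Indecomposable integrally closed modules of any rank over two-dimensional rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

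\begin{abstract}
We determine, in every rank, which ideals of a two-dimensional regular local ring are ideals of maximal minors of indecomposable integrally closed modules. The criterion is proved for all two-dimensional rational singularities, with no condition on the residue field.
\end{abstract}

\maketitle

\section{Introduction}

Zariski showed that the integrally closed ideals of a two-dimensional regular local ring are closed under products and factor uniquely into simple ones \cite{ZrsSml1960}. Lipman carried the product theorem over to rational singularities \cite{Lpm1969}. Kodiyalam \cite{Kdy1995} built a parallel theory for modules over regular rings, in which an integrally closed module $M$ has an integrally closed ideal of maximal minors $I(M)$, and simple ideals give indecomposable modules. Hayasaka \cite{Hys2020,Hys2022} found that many non-simple monomial ideals also come from indecomposable modules. This leads to the problem of deciding, for $r\geq 2$, which ideals occur as $I(M)$ for an indecomposable integrally closed module $M$ of rank $r$.

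For regular rings with infinite residue field, Hayasaka and Kodiyalam solved the problem for $r=2$ in \cite{HysKdy2023a} and for $r=3$ in \cite{HysKdy2023b}. The second paper also shows, for any $r$, that an integrally closed $\m$-primary ideal of order $n$ occurs if $n>r$ and does not if $n<r$, and it gives a sufficient condition when $n=r$. Its non-existence proofs split off an ideal, and the characterisation for $r\geq4$ was left open. A later paper \cite{HysKdy2025} matches the modules having $n=r$ with certain contracted modules, but does not decide this question.

Here we solve the problem in all ranks and for all residue fields. Over a regular ring, an integrally closed $\m$-primary ideal of order $r$ occurs in rank $r$ exactly when its image in $\m^r/\m^{r+1}$ is spanned by a power of one irreducible form (Corollary \ref{regular}). In particular, the sufficient condition of \cite{HysKdy2023b} is always necessary. This is a special case of Theorem \ref{main}, which holds for modules of finite colength in a free module over any two-dimensional rational singularity. It says that an integrally closed $\m$-primary ideal $I\subseteq\m^r$ occurs in rank $r$ exactly when $\m^r/I$ needs more than $r$ generators, or needs exactly $r$ and $I$ has just one base point on the blow-up of $\m$.

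Section \ref{prelimsec} collects the tools. One of them is that integrally closed $\m$-primary ideals have two-generated reductions even when the residue field is finite, which answers a question of Heinzer and Shannon \cite[Question 5.6]{HnzShn2017}. In Section \ref{exissec} we prove existence, by modifying the module $M_r(I)$ of \cite{HysKdy2023b} until it can no longer split. In Section \ref{nonexissec} we prove non-existence, by splitting a module along the base points of its ideal of minors. For regular rings this also classifies the modules whose order equals their rank, in terms of modules over quadratic transforms (Theorem \ref{classify}).

\section{Preliminary results}\label{prelimsec}

Throughout, $(R,\m,k)$ is a two-dimensional normal Noetherian local domain with a rational singularity. This means that $H^1(X,\cO_X)=0$ for some regular $X$ that is proper and birational over $\Spec R$. Regular local rings are examples. We write $\lambda$ for length and $\mu$ for the minimal number of generators, both over $R$. The order $\ord(I)$ is the largest $n$ with $I\subseteq \m^n$.

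A \emph{module of rank $r$} will mean a submodule $M$ of $F=R^r$ with $\lambda(F/M)<\infty$. If $R$ is regular, every finitely generated torsion-free module has this form. Since $F=M^{**}$, isomorphisms and direct sum decompositions of $M$ extend to $F$. The module $M$ has no free direct summand iff $M\subseteq\m F$. The ideal $I(M)$ is generated by the maximal minors of a matrix whose columns generate $M$. The integral closure $\overline M\subseteq F$ is the intersection of the modules $MV$, over the valuation rings $V\supseteq R$ of the fraction field \cite{Res1987}.

We use two results of Lipman.
\begin{enumerate}
\item[(L1)] Products of integrally closed ideals of $R$ are integrally closed \cite[Theorem 7.1]{Lpm1969}. Hence the blow-up of such an ideal is normal.
\item[(L2)] If $X$ is normal, and proper and birational over $\Spec R$, then $H^1(X,\cO_X)=0$ \cite[Proposition 1.2]{Lpm1969}.
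\end{enumerate}
Let $X$ be the blow-up of an integrally closed $\m$-primary ideal. Its closed fibre is a curve, so $H^2$ vanishes on coherent sheaves. Also every valuation ring $V$ as above contains a local ring of $X$. We get the following facts, which will often be used without mention.
\begin{enumerate}
\item[(V)] If $H^1(\mathcal G)=0$, then $H^1$ vanishes on every coherent quotient of $\mathcal G^{\oplus n}$. In particular $H^1$ vanishes on globally generated coherent sheaves, and an extension of two such sheaves is globally generated.
\item[(C)] Let $M\cO_X\subseteq F\otimes\cO_X$ be the subsheaf generated by $M$. An element of $F$ that is integral over every stalk of $M\cO_X$ lies in $\overline M$. So $H^0(M\cO_X)=M$ if $M$ is integrally closed. Conversely, if a coherent subsheaf of $F\otimes\cO_X$ has integrally closed stalks, then its module of global sections is integrally closed.
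\end{enumerate}
We put $R'=R[t]_{\m[t]}$. This faithfully flat extension has infinite residue field. Passing to it preserves lengths and numbers of generators, and commutes with cohomology.

For regular rings with infinite residue field, the next lemma goes back to \cite[Theorem 5.4]{Kdy1995}; see also \cite{HngUlr2014}. The proof is the usual argument with general sections, as in \cite{ArtVrd1985}.

\begin{lemma}\label{bourbaki}
Let $M$ be an integrally closed module of rank $r$. Then $I(M)$ is integrally closed, and there are $m_1,\dots,m_{r-1}\in MR'$ such that $m\mapsto\det[m_1\cdots m_{r-1}\ m]$ maps $MR'$ onto $I(M)R'$.
\end{lemma}

\begin{proof}
We may assume $M\neq F$ and $r\geq2$. Let $X$ be the blow-up of $J=\overline{I(M)}$. Then $I(M)\cO_X=J\cO_X$ is invertible, so it is locally generated by one maximal minor. By Cramer's rule, the corresponding columns are a local basis of $\cE=M\cO_X$. Thus $\cE$ is locally free with determinant $J\cO_X$. By (C), $H^0(\cE)=M$ and $H^0(J\cO_X)=J$.

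Let $X'$ and $\cE'$ be obtained by base change to $R'$. At a point of the closed fibre of $X'$, linear dependence of $r-1$ sections of $\cE'$ is a condition of codimension two. The fibre is a curve and the residue field is infinite, so some $m_1,\dots,m_{r-1}\in MR'$ are independent at all its points. By properness they are independent everywhere. We obtain an exact sequence
$$0\to\cO_{X'}^{r-1}\to\cE'\to J\cO_{X'}\to0,$$
whose last map is the stated determinant. Since $H^1(\cO_{X'})=0$, it maps $MR'$ onto $JR'$. The image lies in $I(M)R'$, so $I(M)=J$.
\end{proof}

We need the next result only for $J=\m$, but the proof is the same in general. For regular rings it is the question of Heinzer and Shannon mentioned above; see also \cite[Remark 3.9]{FlOlb2017}.

\begin{proposition}\label{twogen}
Let $J$ be an integrally closed $\m$-primary ideal, with blow-up $X$. Then $\cL=J\cO_X$ is generated by two elements of $J$. Equivalently, $J$ has a two-generated reduction.
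\end{proposition}

\begin{proof}
This is standard when $k$ is infinite, so let $k$ be finite. Let $X_0$ be the closed fibre, and let $E=(X_0)_{\rm red}$ have ideal sheaf $\mathcal I$. Since $H^1(\m\cO_X)=0$, we have $H^0(\cO_{X_0})=k$. So $E$ is geometrically connected. It is also geometrically reduced, as $k$ is perfect, and therefore $H^0(\cO_E)=k$. It follows that $H^1(\mathcal I)=0$, and then $H^1(\mathcal I\otimes\cL)=0$ by (V). Thus $J\to H^0(\cL|_E)$ is onto. By Nakayama's lemma and properness, it is enough to generate $\cL|_E$ by two sections. Note that $H^1(\cO_Z)=0$ for every closed subscheme $Z$ of $X$.

Let $\Gamma$ be an irreducible component of $E$. Take a non-zero section $s$ of $\cL|_\Gamma$, with finite zero scheme $P$. The sequence $0\to\cO_\Gamma\to\cL|_\Gamma\to\cL|_P\to0$ shows that a generator of $\cL|_P$ lifts to a section $s'$. Then $s,s'$ generate $\cL|_\Gamma$.

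Next let $E_1,E_2$ be connected unions of components of $E$ that meet in a non-empty finite scheme $P$. Suppose that each $\cL|_{E_i}$ is generated by a pair of sections. The rings $k_i=H^0(\cO_{E_i})$ are fields, say with $[k_1:k]\geq[k_2:k]$. From
$$0\to\cO_{E_1\cup E_2}\to\cO_{E_1}\oplus\cO_{E_2}\to\cO_P\to0$$
we get $H^0(\cO_P)=k_1+k_2$. This is a $k_1$-vector space whose dimension over $k$ is less than $2[k_1:k]$. Hence it equals $k_1$. The two pairs therefore restrict to non-zero vectors of $H^0(\cL|_P)^2\cong k_1^2$. After changing the first pair by an element of $GL_2(k_1)$, they agree on $P$, and they glue to a generating pair on $E_1\cup E_2$. As $E$ is connected, we finish by adding one component at a time.
\end{proof}

From now on $Y$ is the blow-up of $\m$, and $\cO_Y(1)=\m\cO_Y$. Its closed fibre is $C=\Proj G$, where $G=\bigoplus G_n$ and $G_n=\m^n/\m^{n+1}$. We have $H^0(\cO_Y(n))=\m^n$ for $n\geq0$. Write $\cF=F\otimes\cO_Y$, so that $H^0(\cF(1))=\m F$. Fix $x,y\in\m$ that generate $\cO_Y(1)$; if $R$ is regular, they generate $\m$. There is an exact sequence
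\begin{equation}\label{hb}
0\to\cO_Y^{r-1}\longrightarrow\cF(1)\xrightarrow{[x^{r-1}\ x^{r-2}y\ \cdots\ y^{r-1}]}\cO_Y(r)\to0,
\end{equation}
in which the first map has columns $ye_i-xe_{i+1}$, for the standard basis $e_1,\dots,e_r$ of $F$. This sequence and its twist by $\cO_Y(1)$ stay exact on global sections. Comparing them gives
\begin{equation}\label{count}
r\dim_kG_1=\dim_kG_r+r-1.
\end{equation}

If $\cN$ is a sheaf of finite length on $Y$, then $N=H^0(\cN)$ is the direct sum of its stalks, and $N/\m N=H^0(\cN|_C)$. Hence
\begin{equation}\label{mu}
\mu(N)=\dim_kH^0(\cN|_C).
\end{equation}

For a closed subscheme $Z$ of $C$, let $h_Z(d)$ be the rank of $G_d\to H^0(\cO_Z(d))$. If $Z$ is finite, put $\deg Z=\dim_kH^0(\cO_Z)$. We recall a well-known property of Hilbert functions.

\begin{lemma}\label{hilb}
If $h_Z(d)\leq d$, then $Z$ is finite and $\deg Z=h_Z(d)$.
\end{lemma}

\begin{proof}
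We may assume that $Z\neq\emptyset$ and, by extending scalars, that $k$ is infinite. The image $A$ of $G$ in $\bigoplus_jH^0(\cO_Z(j))$ has a non-zero-divisor $z$ of degree one. Then $h_Z(d)=\sum_{j=0}^d\dim_k(A/zA)_j$. So $(A/zA)_j=0$ for some $j\leq d$, and hence for all larger $j$. Thus $h_Z$ is constant from $d$ onwards.
\end{proof}

Let $I\subseteq\m^r$ be an integrally closed $\m$-primary ideal. The following notation depends on $I$ and $r$, and is used in the rest of the paper. Write $I\cO_Y=\cJ(r)$, where $\cJ$ is an ideal sheaf. Let $D\subseteq Y$ be the subscheme defined by $\cJ$, and put
$$W=D\cap C,\qquad I^*=(I+\m^{r+1})/\m^{r+1}\subseteq G_r.$$
Then $W$ is the zero scheme in $C$ of the forms in $I^*$, and $D$ and $W$ have the same points. When $\ord(I)=r$, these are the base points of $I$ on $Y$. Note that $\mu(\m^r/I)=\dim_kG_r/I^*$.

\begin{lemma}\label{degree}
If $W$ is finite, then $\mu(\m^r/I)=\deg W$. Otherwise $\mu(\m^r/I)>r$.
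\end{lemma}

\begin{proof}
By (V) and (C), $\m^r/I=H^0(\cO_D(r))$, so the first claim follows from \eqref{mu}. If $W$ is not finite, then $\mu(\m^r/I)\geq h_W(r)>r$ by Lemma \ref{hilb}.
\end{proof}

\section{Existence results}\label{exissec}

In this section $r\geq2$, and $I\subseteq\m^r$ is integrally closed and $\m$-primary.

\begin{definition}
A surjection $\pi:\cF(1)\to\cO_D(r)$ is \emph{admissible} if its kernel is globally generated. We then put $M_\pi=H^0(\ker\pi)\subseteq\m F$.
\end{definition}

\begin{proposition}\label{isic}
If $\pi$ is admissible, then $M_\pi$ is an integrally closed module of rank $r$ with $I(M_\pi)=I$.
\end{proposition}

\begin{proof}
First we check that the stalks of $\cJ$ are integrally closed. Let $S=R[\m/z]$ be a chart of $Y$, and let $a\in S$ be integral over $IS$. For large $n$, the element $z^na$ lies in $R$ and is integral over $\m^nI$. By (L1) it lies in $\m^nI$, so $a\in IS$. Now let $\cK=\ker\pi$. In a suitable basis of $\cF(1)_p$, the stalk $\cK_p$ is $\cJ_p\oplus\cO_{Y,p}^{r-1}$. So $\cK$ has integrally closed stalks, and $\cF(1)/\cK$ has Fitting ideal $\cJ$.

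The quotient $\cF(1)/\cK$ is supported on $C$, so $M=H^0(\cK)$ has finite colength in $F$. It is integrally closed by (C). Since $M\cO_Y=\cK$, we have $I(M)\cO_Y=\cJ(r)=I\cO_Y$. Both ideals are integrally closed, by Lemma \ref{bourbaki}, so taking global sections gives $I(M)=I$.
\end{proof}

Admissible maps exist. Let $\pi_0$ be the surjection in \eqref{hb} followed by restriction to $D$. Its kernel is an extension of $I\cO_Y$ by $\cO_Y^{r-1}$, so it is globally generated by (V). Explicitly,
$$M_{\pi_0}=\{v\in\m F: v_1x^{r-1}+v_2x^{r-2}y+\dots+v_ry^{r-1}\in I\}.$$
For regular $R$ this is the module $M_r(I)$ of \cite{HysKdy2023b}, and we keep that name for it. For singular $R$ we use a better choice of $\pi$.

An admissible $\pi$ is given by a linear map $F\to H^0(\cO_D(r-1))$. For an open and closed subscheme $D'$ of $D$, let
$$U_\pi(D')\subseteq H^0(\cO_{D'\cap C}(r-1))$$
be the image of $F$. This is a $k$-vector space of dimension at most $r$, and there are only finitely many $D'$. So there is an admissible $\pi$ for which $\sum_{D'}\dim_kU_\pi(D')$ is as large as possible. We call such a $\pi$ \emph{maximal}.

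\begin{proposition}\label{tight}
Suppose that $\pi$ is maximal, or that $R$ is regular and $\pi=\pi_0$. If $M_\pi=M_1\oplus M_2$ with $M_i$ of rank $r_i\geq1$, then $W$ is a disjoint union of finite schemes $W_1,W_2$, possibly empty, with $\deg W_i\leq r_i$.
\end{proposition}

\begin{proof}
Let $F=F_1\oplus F_2$ and $\cF=\cF_1\oplus\cF_2$ be the induced decompositions. Then $\cO_D(r)$ is the direct sum of the sheaves $\cF_i(1)/M_i\cO_Y$. Its stalks are cyclic, hence indecomposable, so the two summands have disjoint supports. Thus $D=D_1\sqcup D_2$ and $\pi=\pi_1\oplus\pi_2$, where $\pi_i:\cF_i(1)\to\cO_{D_i}(r)$ is onto with kernel $M_i\cO_Y$. Put $W_i=D_i\cap C$. The space $U_\pi(D_1)$ is the image of $F_1$, so its dimension is at most $r_1$.

We claim that $U_\pi(D_1)$ contains the image $\bar g$ of every $g\in\m^{r-1}$. If $R$ is regular and $\pi=\pi_0$, this holds because the monomials $x^{r-1},\dots,y^{r-1}$ generate $\m^{r-1}$. Suppose that $\pi$ is maximal. Choose a surjection $\ell:F_2\to R$, and define
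$$\pi'(v_1,v_2)=\bigl(\pi_1(v_1)+\ell(v_2)g|_{D_1},\ \pi_2(v_2)\bigr)\in\cO_{D_1}(r)\oplus\cO_{D_2}(r).$$
By the snake lemma, $\pi'$ is onto and its kernel is an extension of $M_2\cO_Y$ by $M_1\cO_Y$. So $\pi'$ is admissible by (V).

For each $D'$, the map defining $U_{\pi'}(D')$ is block triangular with respect to $F=F_1\oplus F_2$ and $D'=(D'\cap D_1)\sqcup(D'\cap D_2)$. The map defining $U_\pi(D')$ is its block diagonal part. Hence $\dim_kU_{\pi'}(D')\geq\dim_kU_\pi(D')$. By maximality, equality holds for every $D'$. Since $U_{\pi'}(D_1)=U_\pi(D_1)+k\bar g$, the claim follows.

The claim gives $h_{W_1}(r-1)\leq r_1\leq r-1$. By Lemma \ref{hilb}, $W_1$ is finite of degree at most $r_1$. The same argument applies to $W_2$.
\end{proof}

\begin{theorem}\label{existence}
Suppose that $\mu(\m^r/I)>r$, or that $\mu(\m^r/I)=r$ and $W$ has only one point. Then $M_\pi$ is indecomposable for every maximal $\pi$. If $R$ is regular, then $M_r(I)$ is indecomposable.
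\end{theorem}

\begin{proof}
If the module decomposes, then Proposition \ref{tight} and Lemma \ref{degree} give
$$\mu(\m^r/I)=\deg W_1+\deg W_2\leq r_1+r_2=r.$$
Equality forces both $W_1$ and $W_2$ to be non-empty. This contradicts the hypothesis.
\end{proof}

\section{Non-existence results}\label{nonexissec}

Let $M\subseteq\m F$ be integrally closed of rank $r$. Then $I=I(M)$ is contained in $\m^r$, and is integrally closed by Lemma \ref{bourbaki}. Define a quotient $\cN_M$ of $\cF$ by the exact sequence
$$0\to M\cO_Y\to\cF(1)\to\cN_M(1)\to0,$$
and let $\rho_M:F\to H^0(\cN_M)$ be the induced map. The Fitting ideal of $\cN_M$ is $\cJ$, so its support is that of $W$. By (V) and (C), the sequence
\begin{equation}\label{sections}
0\to M\to\m F\to H^0(\cN_M(1))\to0
\end{equation}
is exact. Thus $M$ can be recovered from $\cN_M$ and $\rho_M$, and we have the following splitting principle.
\begin{enumerate}
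\item[(S)] If $F=\bigoplus F_i$ and $\cN_M=\bigoplus\cN_i$ with $\rho_M(F_i)\subseteq H^0(\cN_i)$, then $M=\bigoplus(M\cap F_i)$. If $\cN_i=0$, then $M\cap F_i=\m F_i$.
\end{enumerate}
The last sentence is a form of \cite[Lemma 18]{HysKdy2023b}. To apply (S) we need two bounds on numbers of generators.

\begin{lemma}\label{upper}
If $\ord(I)=r$, then $\mu(\m F/M)\leq\mu(\m^r/I)$.
\end{lemma}

\begin{proof}
Let $M^*$ be the image of $M$ in $\m F/\m^2F$. We first show that
$$\dim I^*\leq\dim M^*-(r-1).$$
For this we pass to $R'$, keeping the same notation. The surjection $M\to I$ of Lemma \ref{bourbaki} sends $M\cap\m^2F$ into $\m^{r+1}$. So it induces a surjection $M^*\to I^*$, which kills the images of $m_1,\dots,m_{r-1}$. These images are linearly independent, since otherwise every $\det[m_1\cdots m_{r-1}\ m]$ would lie in $\m^{r+1}$. This proves the inequality. By \eqref{count},
$$\mu(\m F/M)=r\dim G_1-\dim M^*\leq\dim G_r-\dim I^*=\mu(\m^r/I).\qedhere$$
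\end{proof}

\begin{lemma}\label{sub}
Let $\cN$ be a sheaf of finite length on $Y$. Let $U$ be an $R$-submodule of $N=H^0(\cN)$ that generates $\cN$. Then $\mu(U)\leq\mu(N)$, and equality holds only if $U=N$.
\end{lemma}

\begin{proof}
Passing to $R'$, we may assume that $k$ is infinite. Choose $z\in\m$ that generates $\cO_Y(1)$ at every point of the support of $\cN$. Then $N$ is a module over $S=R[\m/z]$, with $SU=N$ and $\m N=zN$. All lengths being finite, we have
$$\mu(U)\leq\lambda(U/zU)=\lambda(0:_Uz)\leq\lambda(0:_Nz)=\lambda(N/zN)=\mu(N).$$
Suppose that equality holds. Then $\m U=zU$ and $(0:_Nz)\subseteq U$. Given $a\in\m$ and $u\in U$, write $au=zu'$ with $u'\in U$. Then $(a/z)u-u'\in(0:_Nz)\subseteq U$. So $U$ is an $S$-submodule, and $U=SU=N$.
\end{proof}

\begin{proposition}\label{nonexis}
Suppose that $r\geq2$, that $M$ is indecomposable, and that $\mu(\m^r/I)\leq r$. Then $\mu(\m^r/I)=r$ and $W$ has exactly one point.
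\end{proposition}

\begin{proof}
By Lemma \ref{degree}, $W$ is finite. Hence $\ord(I)=r$ and $\cN=\cN_M$ has finite length. In particular $\cN\cong\cN(1)$, so $N=H^0(\cN)$ is isomorphic to $\m F/M$ by \eqref{sections}.

If $\rho_M$ killed a basis element of $F$, then $\m$ would be a proper direct summand of $M$ by (S). So $\ker\rho_M\subseteq\m F$, and $U=\rho_M(F)$ needs $r$ generators. Lemmas \ref{sub} and \ref{upper} give
$$r=\mu(U)\leq\mu(N)\leq\mu(\m^r/I)\leq r.$$
Therefore $\mu(\m^r/I)=r$ and $U=N$. That is, $\rho_M$ is a minimal free cover of $N=\bigoplus_{p\in W}\cN_p$. By uniqueness of minimal free covers, $F=\bigoplus_pF_p$ with $\rho_M(F_p)=\cN_p\neq0$. By (S), $M$ has a non-zero summand for each point of $W$. So there is exactly one point.
\end{proof}

We can now state the characterisation.

\begin{theorem}\label{main}
Let $(R,\m)$ be a two-dimensional rational singularity with any residue field, and let $r\geq2$. An ideal $I$ is $I(M)$ for an indecomposable integrally closed module $M$ of finite colength in $R^r$ iff $I$ is integrally closed, $\m$-primary and contained in $\m^r$, and one of the following holds.
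\begin{enumerate}
\item $\mu(\m^r/I)>r$.
\item $\mu(\m^r/I)=r$, and the forms in $I^*=(I+\m^{r+1})/\m^{r+1}$ vanish simultaneously at exactly one point of $\Proj\bigoplus_n\m^n/\m^{n+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are sufficient by Proposition \ref{isic} and Theorem \ref{existence}. Conversely, an indecomposable $M$ of rank $r\geq2$ has no free direct summand, so $M\subseteq\m F$. The conditions then follow from Lemma \ref{bourbaki} and Proposition \ref{nonexis}.
\end{proof}

\begin{corollary}\label{regular}
Let $R$ be a two-dimensional regular local ring with any residue field, and let $r\geq2$. An integrally closed $\m$-primary ideal $I$ is $I(M)$ for an indecomposable integrally closed module $M$ of rank $r$ iff one of the following holds.
\begin{enumerate}
\item $\ord(I)>r$.
\item $\ord(I)=r$, and the image of $I$ in $\m^r/\m^{r+1}$ is spanned by a power of an irreducible form.
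\end{enumerate}
In these cases $M_r(I)$ is such a module.
\end{corollary}

\begin{proof}
Here $G$ is a polynomial ring in two variables, so $\mu(\m^r/I)=r+1-\dim_kI^*$ for $I\subseteq\m^r$. This exceeds $r$ iff $I^*=0$, and equals $r$ iff $I^*$ is spanned by one non-zero form. The zeros of that form correspond to its distinct irreducible factors. Now apply Theorems \ref{main} and \ref{existence}.
\end{proof}

Let us compare this with \cite[Theorem 15]{HysKdy2023b}, where $R$ is regular and $k$ is infinite. That theorem says that an ideal $I$ of order $r$ occurs in rank $r$ unless $I=I_1I_2$, for integrally closed $\m$-primary ideals $I_i$ of orders $r_i$ satisfying
$$\text{(a) }\ \lambda(R/I)=\lambda(R/I_1)+\lambda(R/I_2)+r_1r_2,\qquad \text{(b) }\ \m^{r-1}=\m^{r_2-1}I_1+\m^{r_1-1}I_2.$$
As noted there, (a) means that $I_1$ and $I_2$ have no common base point on $Y$. If both have base points on $Y$, then $W$ has at least two points. If $I_1$ has none, then $I_1=\m^{r_1}$ and $\dim_kI^*\geq2$, and likewise for $I_2$. In either case $I$ does not occur, by Corollary \ref{regular}. So the converse of that theorem holds in every rank, and condition (b) can be dropped from the criterion.

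For regular rings, the method describes all the modules whose order equals their rank. Let $R$ be regular, and let $I$ be an integrally closed $\m$-primary ideal of order $r$. Let $f=f_1^{a_1}\cdots f_s^{a_s}$ be the greatest common divisor of the forms in $I^*$, with the $f_i$ irreducible and pairwise coprime. Then $W$ is the zero scheme of $f$. Let $p_i$ be the zero of $f_i$. The ring $T_i=\cO_{Y,p_i}$ is a first quadratic transform of $R$, and $I^{T_i}=\cJ_{p_i}$ is the transform of $I$.

\begin{theorem}\label{classify}
With this notation, the following sets are in bijection.
\begin{enumerate}
\item The isomorphism classes of integrally closed $R$-modules $M$ of rank $r$, without free direct summands, with $I(M)=I$.
\item The tuples $(L_1,\dots,L_s)$ of isomorphism classes of integrally closed $T_i$-modules $L_i$ of any rank, without free direct summands, with $I(L_i)=I^{T_i}$.
\end{enumerate}
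The module corresponding to a tuple has the form
$$\m^{\oplus(r-\deg f)}\oplus M_1\oplus\dots\oplus M_s,$$
where $M_i$ has rank $a_i\deg f_i$, and $M_i$ is indecomposable iff $L_i$ is.
\end{theorem}

\begin{proof}
Over $T_i$, the map $L\mapsto L^{**}/L$ identifies the classes of torsion-free modules without free summands with the classes of modules of finite length. It respects direct sums, and its inverse is the minimal first syzygy. So the tuples in (2) correspond to the classes of sheaves $\cN$ on $Y$ with Fitting ideal $\cJ$ whose stalks $N_i=\cN_{p_i}$ have integrally closed first syzygies. Call these sheaves \emph{suitable}. The choice of free cover is immaterial here, as it changes the syzygy only by free summands. Since $\cO_{C,p_i}$ is a discrete valuation ring, the length of $N_i/\m N_i$ is the colength of its Fitting ideal in that ring. Hence $\mu(N_i)=a_i\deg f_i$.

Let $M$ be as in (1), and put $\cK=M\cO_Y$. Let $\overline\cK\subseteq\cF(1)$ be obtained from $\cK$ by replacing each stalk $\cK_{p_i}$ by its integral closure. By (C), $H^0(\overline\cK)=M=H^0(\cK)$. Since $H^1(\cK)=0$, the finite length sheaf $\overline\cK/\cK$ has no sections, so it is zero. Thus $\cN_M$ is suitable.

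The sequence $0\to\cO_Y\to\cO_Y(-1)\to\cO_C(-1)\to0$, with $C=\mathbb P^1_k$, gives $H^1(\cO_Y(-1))=0$. By (V), $H^1(\cK(-1))=0$, so $\rho_M$ is onto. Two surjections from $F$ to the same module differ by an automorphism of $F$. Hence the class of $\cN_M$ determines that of $M$, and the converse is clear.

Moreover, $\rho_M$ is the direct sum of minimal free covers $F_i\to N_i$ and the zero map on a free module of rank $r-\deg f$. By (S), $M$ has the stated form with $M_i=M\cap F_i$. A decomposition of the $T_i$-module $N_i$ gives one of $M_i$, again by (S). Conversely, a decomposition of $M_i$ into non-zero summands gives one of $N_i$, whose summands are non-zero because the cover is minimal.

It remains to realise every suitable $\cN$. Since $\mu(H^0(\cN))=\deg f\leq r$, there is a surjection $F\to H^0(\cN)$. Let $\cK$ be the kernel of the resulting map $\cF(1)\to\cN(1)$. Then $H^1(\cK(-1))=0$, so $H^1(\cK(j))=0$ for all $j\geq-1$ by (V). We use the Castelnuovo--Mumford argument. The Koszul sequences
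$$0\to\cK(j-1)\to\cK(j)^{\oplus2}\to\cK(j+1)\to0$$
on $x,y$ give $H^0(\cK(j))=\m^jH^0(\cK)$ for $j\geq0$. As $\cK(j)$ is globally generated for large $j$, so is $\cK$. The second paragraph of the proof of Proposition \ref{isic} now shows that $M=H^0(\cK)$ is as in (1), and $\cN_M=\cN$ by construction.
\end{proof}

In case (2) of Corollary \ref{regular}, there is one base point, with local ring $T$. The indecomposable integrally closed modules of rank $r$ with ideal of minors $I$ then correspond to those of all ranks over $T$ with ideal of minors $I^T$. Applying the corollary to $T$, we see that $M_r(I)$ is the only one iff $I^T$ has order one, or has order two and fails condition (2) for rank two.

We end with three examples. In the first two, $R$ is regular.

\begin{example}
Let $J=\overline{(x^2,y^3)}$, $K=\overline{(x^3,y^2)}$ and $I=JK$. Then $I$ has order $4$, and $I^*$ is spanned by $x^2y^2$. Both transforms of $I$ have order one. By Theorem \ref{classify}, $M_2(J)\oplus M_2(K)$ is the only integrally closed module of rank $4$ without free summands whose ideal of minors is $I$. It has no summand of rank one, because $I$ has no integrally closed factor of order one. So in rank $4$ one cannot prove non-existence by splitting off an ideal.
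\end{example}

\begin{example}
Let $I=((x^2+y^2)^2)+\m^5$. Each stalk of $\cJ$ contains a regular parameter and $I=H^0(\cJ(4))$, so $I$ is integrally closed. It occurs in rank $4$ iff $k$ has characteristic two or $-1$ is not a square in $k$.
\end{example}

\begin{example}
Let $R=k[[u^2,uv,v^2]]$ with $k$ infinite. Then $C$ is a conic, and $G_r$ is the space of binary forms of degree $2r$. Choose $c$ distinct $k$-points of $C$, where $1\leq c\leq2r$. Let $I$ consist of the elements of $\m^r$ whose images in $G_r$ vanish at these points. It is integrally closed by (C), has order $r$, and satisfies $\mu(\m^r/I)=c$. For $r\geq2$, Theorem \ref{main} shows that $I$ occurs in rank $r$ iff $c>r$. So over a singular ring, an indecomposable module whose order equals its rank can have many base points on $Y$.
\end{example}

\end{document}
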